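\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\msbar}{\overline{\rm MS}}
\newcommand{\Pns}{P_{\rm ns}}
\newcommand{\Pps}{P_{\rm ps}}
\newcommand{\as}{\alpha_s}

\begin{document}
\title{Exact decoupling of intrinsic heavy quark PDFs and
shape-independent error bounds for their non-singlet evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intrinsic charm or bottom can be added to an existing set of parton
distribution functions (PDFs) by evolving it as a non-singlet. This
prescription breaks the momentum sum rule, and its accuracy is known from
numerical tests with particular inputs. We determine all boundary conditions
for which it is exact, at any order, and construct non-negative ones that keep
the momentum and valence sum rules and leave the gluon unchanged. For the
original prescription we prove a pointwise error bound that holds for all
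non-negative inputs and all scales at once. For $x\ge x_0>0$ the relative error
is at most $C(1-x)^{2-\epsilon}(1+s)^{-1+\epsilon}$, where $s\sim\ln\ln\mu$.
This holds at LO and NLO, and at higher orders under stated conditions on the
kernels. At LO we show that both exponents are optimal, evaluate the bound in
closed form, and bound the error of every parton--parton luminosity.
\end{abstract}

\section{Introduction}

Predictions for LHC processes with a charm or bottom quark in the initial state
depend on how the heavy quark PDF is generated. Besides the \emph{extrinsic}
part, which comes from perturbative radiation, the proton may contain an
\emph{intrinsic} part, as in the BHPS model~\cite{BHPS}. Intrinsic charm (IC)
is now fitted in global analyses~\cite{CT14,NNPDF,CT18}, which differ on the
strength of the evidence. Intrinsic bottom (IB) is expected to be smaller by
$m_c^2/m_b^2$ and has to be modeled. In both cases the shape is uncertain.

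Lyonnet \emph{et al.}~\cite{Lyonnet} and Kusina~\cite{Kusina} proposed to
evolve the intrinsic part with a non-singlet equation and to add the result to
a standard PDF set. They neglect its feedback on the other partons and accept a
violation of the momentum sum rule. They tested the method numerically for the
BHPS shape, and it has since been used in cross section studies and
fits~\cite{uses}. Evolution codes can solve the coupled equations for any one
input~\cite{EKO}. To our knowledge, however, no error bound is available that
covers all shapes and scales, and the cases of exact decoupling have not been
classified.

We obtain three results.
\begin{enumerate}
\item At any order, non-singlet evolution is exact if and only if the intrinsic
input is compensated, at each $x$, by the other quarks and the gluon input is
unchanged. We construct a compensation that preserves positivity and the sum
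rules, with a relative change of the light quarks arbitrarily close to the
least possible.
\item Without compensation, the relative error at a given $x$ is bounded
independently of the input and uniformly in the scale,
Eqs.~\eqref{eq:main} and~\eqref{eq:master}. At LO it is below $4\%$ for
$x\ge0.5$ and below $0.51\%$ for $x\ge0.7$.
\item At LO a single number, read off at the input scale, bounds the relative
error of all PDFs and luminosities, Eq.~\eqref{eq:lumibound}.
\end{enumerate}

Several ingredients are known. Flavor differences evolve as
non-singlets~\cite{EV}, which gives the ``if'' part of the first result. The
large-$x$ form of the evolution operator goes back to Refs.~\cite{largex}, and
Laplace transforms in $\ln(1/x)$ are used in Ref.~\cite{Block}.
Equation~\eqref{eq:steutel} is the standard identity for infinitely divisible
densities~\cite{Steutel}. The third result rests on the positivity of LO
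evolution~\cite{positivity}. The main new step is Eq.~\eqref{eq:key}, which
turns an estimate at one real Mellin moment into a pointwise bound in $x$.

Section~\ref{sec:intrinsic} treats the exact boundary conditions and then the
error of the uncompensated prescription. Section~\ref{sec:lhc} applies the
results to luminosities, and Sec.~\ref{sec:concl} concludes.

\section{Intrinsic heavy quark PDFs}
\label{sec:intrinsic}

\subsection{Evolution equations}

We use the $\msbar$ scheme with $n_f$ active flavors, including the heavy quark
$Q$. The splitting functions and the $\beta$ function are truncated at a fixed
order, and ``exact'' refers to the solution of the truncated equations. Above
the input scale $\mu_0$ the coupling decreases monotonically to zero. We keep
$n_f$ fixed except where thresholds are mentioned. Set
\begin{equation}
s=\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,\frac{\as(\mu')}{2\pi},
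\qquad P=P^{(0)}+\frac{\as}{2\pi}P^{(1)}+\dots,
\end{equation}
and let a dot denote $d/ds$. With $q_i^\pm=q_i\pm\bar q_i$ and
$\Sigma=\sum_iq_i^+$,
\begin{align}
\dot q_i^+&=\Pns\otimes q_i^+
 +\frac1{n_f}\left(\Pps\otimes\Sigma+P_{qg}\otimes g\right),\label{eq:q}\\
\dot g&=P_{gq}\otimes\Sigma+P_{gg}\otimes g.\label{eq:g}
\end{align}
Here $\Pns\equiv\Pns^+$, and $\Pps$ vanishes at LO~\cite{MVV}. The differences
of the $q_i^-$ and their sum obey scalar equations which conserve the valence
numbers. That sector needs no approximation.

Let $f$ be a PDF set without an intrinsic component for $Q$, and let
$f+\delta f$ be a second solution with
\begin{equation}
\delta Q^+(x,\mu_0)=h(x)\equiv(Q_1+\bar Q_1)(x,\mu_0).
\end{equation}
The inputs $Q_1$ and $\bar Q_1$ are non-negative, with equal finite integrals,
and are otherwise arbitrary. For bottom one may take $\mu_0=m_b$. By linearity
$\delta f$ obeys Eqs.~\eqref{eq:q} and~\eqref{eq:g}. The standalone
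distribution of Refs.~\cite{Lyonnet,Kusina} is
\begin{equation}
Q_1^+=U\otimes h,\qquad \dot U=\Pns\otimes U,\qquad U|_{s=0}=\delta(1-x).
\end{equation}

\subsection{Boundary condition for exact decoupling}
\label{sec:bc}

\emph{At any order the following conditions are equivalent:}
\begin{itemize}
\item[(a)] $\delta Q^+=Q_1^+$ \emph{on some interval of scales;}
\item[(b)] $\delta g=0$ \emph{on some interval of scales;}
\item[(c)] $\delta\Sigma=\delta g=0$ \emph{at} $\mu_0$.
\end{itemize}
\emph{If they hold, then (a) and (b) hold at all scales.}

The pair $(\delta\Sigma,\delta g)$ obeys a closed linear system, so its Mellin
moment of order $N\ge2$ vanishes either at every scale or at none. Under (c)
the bracket in Eq.~\eqref{eq:q} is therefore absent, and (a) and (b) follow.

For the converse, fix $N$ and denote the moments of the kernels by
$\gamma_{ij}$. They are polynomials in $\as$, and $\gamma_{qg}$ and
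$\gamma_{gq}$ are positive at $\as=0$. Under (b), Eq.~\eqref{eq:g} gives
$\gamma_{gq}\delta\Sigma=0$. Both moments then vanish at some scale, and hence
at $\mu_0$.

Under (a) we have $\gamma_{\rm ps}\delta\Sigma+\gamma_{qg}\delta g=0$. Suppose
that the pair of moments is not zero. On a subinterval where $\gamma_{qg}\ne0$
we then have $\delta\Sigma\ne0$, and
\begin{equation}
\rho\equiv\frac{\delta g}{\delta\Sigma}=-\frac{\gamma_{\rm ps}}{\gamma_{qg}},
\qquad \dot\rho=\gamma_{gq}+(\gamma_{gg}-\gamma_{\rm ns})\rho .
\end{equation}
Since $\dot\alpha_s$ is a polynomial in $\as$ without constant term, the second
equation is an identity between rational functions of $\as$. It extends to
$\as=0$, where $\rho=\dot\rho=0$. This gives $\gamma_{gq}^{(0)}=0$, which is
false. Thus all moments with $N\ge2$ vanish, which proves (c).

The decoupling survives the thresholds of heavier quarks. The matching
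conditions act on each $q_i^+$ through a common non-singlet factor, and all
other terms depend only on $\Sigma$ and $g$~\cite{Buza}. It suffices to include
that factor in $U$.

We now realize (c) with the quarks $u,d,s$. Assume that their inputs are
non-negative, that $q_i-\bar q_i$ is integrable, and that the number of sea
quarks diverges at small $x$, as it does in standard sets. Define at $\mu_0$
\begin{equation}
\theta(x)=\frac{h(x)}{u^+(x)+d^+(x)+s^+(x)},\qquad \eta=\sup_x\theta(x).
\label{eq:eta}
\end{equation}
If $\eta>1$, every compensation by these quarks makes one of them negative. If
$\eta<1$, take $\delta g=0$ and, for $i=u,d,s$,
\begin{equation}
\begin{gathered}
\delta q_i=-\theta q_i+v_i,\qquad \delta\bar q_i=-\theta\bar q_i-v_i,\\
v_i=\lambda_i\min(q_i,\bar q_i)\,\Theta(x-x_1),\qquad
\int_0^1v_i\,dx=\frac12\int_0^1\theta\,(q_i-\bar q_i)\,dx .
\end{gathered}
\label{eq:bc}
\end{equation}
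The last equation fixes $\lambda_i$ and preserves the valence numbers. The
light quark shifts add up to $-h$, so (c) and the momentum sum rule hold.

The function $\min(q_i,\bar q_i)\ge q_i-|q_i-\bar q_i|$ is not integrable at
$x=0$, so $\lambda_i\to0$ as $x_1\to0$. Each light input changes by a fraction
of at most $\eta+|\lambda_i|$, and it stays non-negative for small $x_1$. No
compensation by these quarks can keep all relative changes below a number
smaller than $\eta$, because $\sum_i(|\delta q_i|+|\delta\bar q_i|)\ge h$.

Equation~\eqref{eq:bc} thus gives an exact IC or IB set whose construction
requires only non-singlet evolution. The normalization of $h$ can still be
changed by rescaling $\delta f$.

\subsection{Accuracy of non-singlet evolution without compensation}
\label{sec:error}

The prescription of Refs.~\cite{Lyonnet,Kusina} leaves all other inputs
unchanged, so by Sec.~\ref{sec:bc} it is never exact for $h\ne0$. Since
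$\delta q_i^+-\delta\Sigma/n_f$ is a non-singlet, the exact solution has
\begin{equation}
\delta Q^+=Q_1^++E,\qquad \delta q_i^+=E\quad(q_i\ne Q),\qquad
E=\frac{\delta\Sigma-Q_1^+}{n_f}.
\end{equation}
The terms to be bounded are $E$ and $\delta g$.

Put $y=\ln(1/x)$. In this subsection and the next we multiply all kernels and
distributions by $x^{-1/2}$, which does not affect their ratios. The Mellin
convolution becomes the ordinary convolution $*$ on $y\ge0$, and the Laplace
transform at $p$ is the Mellin moment $N=p-\frac12$. The functions
\begin{equation}
\phi_\gamma(y)=\frac{y^{\gamma-1}}{\Gamma(\gamma)},\qquad \phi_0=\delta(y),
\end{equation}
have transforms $p^{-\gamma}$, so $\phi_\gamma*\phi_{\gamma'}=
\phi_{\gamma+\gamma'}$. Let $\mathcal D$ be the distribution with transform
$-\ln p$. It equals $1/y$ for $y>0$, and $\exp_*(\gamma\mathcal D)=\phi_\gamma$.

Fix $x_0\in(0,1)$ and $Y=\ln(1/x_0)$. The solution on $(0,Y]$ involves the
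kernels only for $y\le Y$. We use two properties of the kernels.
\begin{itemize}
\item[(i)] They have the form
\begin{equation}
\Pns=A_q\mathcal D+B_q\delta+r_q,\qquad
P_{gg}-\Pns=A\mathcal D+B\delta+r .
\end{equation}
At each order $r_q$, $r$, $P_{qg}$, $P_{gq}$ and $\Pps/y$ are continuous for
$y>0$ and grow at most as a power of $\ln(1/y)$ for $y\to0$.
\item[(ii)] At all scales $A\ge A_0>0$, and $y\Pns(y)\ge\kappa>0$ on $(0,Y]$.
\end{itemize}
Property (i) holds through three loops~\cite{MVV} and is expected
beyond~\cite{Soar}. It implies $y\Pns\le\kappa'$ on $(0,Y]$ for some $\kappa'$.
At LO, $A=10/3$ and $y\Pns=\frac43y\cosh y/\sinh(y/2)\ge\frac83$. Given (i),
property (ii) therefore holds at any order if $\as(\mu_0)$ is small enough. At
NLO it holds for every $x_0$ whenever $\as(\mu_0)<4\pi$, as we verify at the
end of this subsection.

\emph{Assume (i) and (ii), and let $0<\epsilon<1$. There is a constant $C$,
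independent of $h$, $x$ and $\mu$, such that for $x_0\le x<1$ and all
$\mu>\mu_0$}
\begin{equation}
|E|\le C\,\frac{(1-x)^{2-\epsilon}}{(1+s)^{1-\epsilon}}\,Q_1^+,\qquad
|\delta g|\le C\,\frac{(1-x)^{1-\epsilon}}{(1+s)^{1-\epsilon}}\,Q_1^+ .
\label{eq:main}
\end{equation}
In particular, the relative error at fixed $x$ does not accumulate. It tends
to zero as $\mu\to\infty$, uniformly in the shape. The proof has three steps.

\paragraph{The non-singlet operator.}
Let $a=\kappa s$, $a'=\kappa's$ and $\nu=\int_0^s\Pns\,ds'$. By (i),
\[
U=e^{\int B_q}\,\phi_{\int A_q}*\exp_*\!\Big(\int r_q\Big)
\]
is continuous on $(0,Y]$ and positive near $y=0$. Its transform is the
exponential of the transform of $\nu$. Differentiating in $p$ gives
\begin{equation}
yU=(y\nu)*U .
\label{eq:steutel}
\end{equation}
As $y\nu>0$, $U$ cannot have a first zero, so $U>0$ on $(0,Y]$. For
$F(y)=\int_0^yU$, Eq.~\eqref{eq:steutel} gives $aF\le yU\le a'F$. Integrating
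$F'/F$, we obtain
\begin{equation}
(v/y)^{a'}\le F(v)/F(y)\le(v/y)^a,\qquad 0<v\le y\le Y.
\end{equation}
We insert this in $\phi_\gamma*U=\phi_{\gamma-1}*F$, do the beta integral, and
use $yU/a'\le F\le yU/a$. The result is
\begin{equation}
\frac{\Gamma(a')\,y^\gamma}{\Gamma(a'+\gamma)}
\le\frac{(\phi_\gamma*U)(y)}{U(y)}
\le\frac{\Gamma(a)\,y^\gamma}{\Gamma(a+\gamma)},\qquad\gamma\ge1 .
\label{eq:harnack}
\end{equation}
For $0\le\gamma<1$ the upper bound holds with an extra factor $a'/a$, because
$U(v)\le a'F(v)/v\le(a'/a)(v/y)^{a-1}U(y)$. These upper bounds are
non-decreasing in $y$. Convolving with $h\ge0$ shows that they also hold with
$U$ replaced by $Q_1^+$.

\paragraph{Reduction to one moment.}
Choose an integer $n\ge1$. With $\psi=\Gamma'/\Gamma$, define
\begin{equation}
t=e^{\psi(a+n)},\qquad p=\frac ty,\qquad
\Lambda=\frac{t^n}{a(a+1)\cdots(a+n-1)} .
\label{eq:p}
\end{equation}
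Convexity of $\ln\Gamma$ gives $\Gamma(a+\gamma)\ge\Gamma(a+n)\,t^{\gamma-n}$.
The right side of Eq.~\eqref{eq:harnack} is therefore at most
$\Lambda p^{-\gamma}$ for every $\gamma\ge0$. The case $\gamma=0$ shows that
$\Lambda\ge1$.

At this value of $p$, let $\|K\|$ be the infimum of
$\int m(d\gamma)\,p^{-\gamma}$ over the positive measures $m$ on $\gamma\ge0$
for which $|K|\le\int m(d\gamma)\,\phi_\gamma$ on $[0,Y]$. Let $\|K\|_1$ be the
same quantity with $m$ restricted to $\gamma\ge1$. Both are subadditive, and
\[
\|K*L\|\le\|K\|\,\|L\|,\qquad \|K*L\|_1\le\|K\|_1\|L\| .
\]
Integrating the bounds of the first step over $m$, we find at the point $y$
\begin{equation}
|K*Q_1^+|\le\Lambda\|K\|_1\,Q_1^+,\qquad
|K*Q_1^+|\le\frac{\kappa'}{\kappa}\Lambda\|K\|\,Q_1^+ .
\label{eq:key}
\end{equation}

\paragraph{Quark--gluon mixing.}
Convolutions commute, so we can write $\delta\Sigma=M_q*Q_1^+$ and
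$\delta g=M_g*Q_1^+$, with
\begin{equation}
\begin{aligned}
M_q(s)&=\delta+\int_0^s\left(\Pps*M_q+P_{qg}*M_g\right)ds',\\
M_g(s)&=\int_0^sV(s,s')*P_{gq}(s')*M_q(s')\,ds',\\
V(s,s')&=e^{\int_{s'}^sB}\,\phi_{\int_{s'}^sA}*
 \exp_*\!\Big(\int_{s'}^sr\Big).
\end{aligned}
\label{eq:M}
\end{equation}
Choose numbers $\sigma$, $w$, $\chi$ and $\Delta$ such that at all scales
\begin{equation}
\begin{gathered}
\|\Pps\|_1\le\sigma,\qquad \|P_{qg}(s)*P_{gq}(s')\|_1\le w,\qquad
\|P_{gq}\|\le\chi,\\
A\ln p-B-\|r\|\ge\Delta .
\end{gathered}
\end{equation}
Then $\|V(s,s')\|\le e^{-\Delta(s-s')}$. Eliminate $M_g$ from
Eq.~\eqref{eq:M} and iterate. Term by term, $\|M_q-\delta\|_1\le\Phi-1$, where
\begin{equation}
\dot\Phi=\sigma\Phi+w\int_0^se^{-\Delta(s-s')}\Phi(s')\,ds',\qquad\Phi(0)=1 .
\end{equation}
This also proves that the iteration converges. Since $\Phi$ increases, we may
bound $\Phi(s')$ by $\Phi(s)$ and integrate:
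\begin{equation}
\Phi\le e^X,\qquad X=\sigma s+w\int_0^s(s-\xi)\,e^{-\Delta\xi}\,d\xi .
\end{equation}
Equation~\eqref{eq:key} now gives a bound that can be computed from the kernels
alone,
\begin{equation}
|E|\le\frac{\Lambda}{n_f}\left(e^X-1\right)Q_1^+,\qquad
|\delta g|\le\frac{\kappa'}{\kappa}\Lambda\chi\,e^X\,Q_1^+
\int_0^se^{-\Delta\xi}\,d\xi .
\label{eq:master}
\end{equation}

It remains to extract the rates. By (i), $\Pps$ and $P_{qg}*P_{gq}$ are bounded
in modulus by $C\phi_{2-\epsilon}$, and $P_{gq}$ and $r$ by
$C\phi_{1-\epsilon}$. We may thus take $\sigma=w=Cp^{-2+\epsilon}$ and
$\chi=Cp^{-1+\epsilon}$, and $\Delta=1$ once $p$ exceeds some $p_*$. We use the
standard inequalities
\begin{equation}
\ln(z-\tfrac12)<\psi(z)<\ln z-\frac1{2z},\qquad z>\tfrac12 .
\label{eq:psi}
\end{equation}
Fix $n\ge2$ with $n-\frac12\ge p_*Y$. Then $p\ge p_*$, $p\ge(1+a)/y$ and
$\Lambda\le n^n(1+a)/a$. Consequently
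$X\le Ca\,[y/(1+a)]^{2-\epsilon}$, which is bounded, and so $e^X-1\le CX$. The
last integral in Eq.~\eqref{eq:master} is at most $\min(s,1)$. Together with
$y\le(1-x)/x_0$, these estimates prove Eq.~\eqref{eq:main}.

\paragraph{Property (ii) at NLO.}
Let $\ell=-\ln(1-x)$, $\Pi(x)=(1+x^2)/(1-x)$ and
$k=\frac{67}6-\frac{\pi^2}2-\frac{5n_f}9$. Before multiplication by $x^{-1/2}$,
the two-loop kernel~\cite{EV} for $x<1$ is
\begin{align}
\frac{\Pns^{(1)}}{C_F}={}&\Pi(x)\Big[k-\frac83y\ell+\frac32y^2
 -\Big(\frac72-\frac{n_f}3\Big)y\Big]+\Big(2x-\frac23\Big)y
 -\frac23(1+x)y^2\nonumber\\
&+\frac{38-2n_f}3(1-x)-\frac13\Pi(-x)\int_0^yv\tanh\frac v2\,dv .
\end{align}
We have $\Pi(x)\ge1+x$ and $\Pi(-x)\le1$, and the integral is at most $y^2/2$.
The inequalities $y\le(1-x)/\sqrt x$ and $\ell\le x/\sqrt{1-x}$ give
$y\ell\le\frac12$. Hence, for $n_f=4,5,6$,
\begin{align}
\frac{\Pns^{(1)}}{\Pns^{(0)}}
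&\ge k-\frac43+\frac23y^2-\Big(\frac{25}6-\frac{n_f}3\Big)y\nonumber\\
&\ge k-\frac43-\frac38\Big(\frac{25}6-\frac{n_f}3\Big)^2>-\frac12 .
\end{align}
Thus $\kappa=\frac83[1-\as(\mu_0)/4\pi]$ is admissible for all $x$. Also
$A=\frac{10}3(1+k\as/2\pi)\ge\frac{10}3$. Equation~\eqref{eq:main} therefore
needs no further assumption at the order used in Refs.~\cite{Lyonnet,Kusina}.

\subsection{Explicit constants and optimality at leading order}
\label{sec:LO}

At LO we have $\sigma=0$ and $a=8s/3$. With $S=\sinh(y/2)$,
\begin{equation}
A=\frac{10}3,\quad B=\frac72-\frac{n_f}3-\frac{10}3\gamma_E,\quad
r=\frac53\Big(\frac1S-\frac2y\Big)+\frac{64}3S+48S^3 .
\end{equation}
Since $1/S\le2/y\le1/S+2S$, we have $0\le r\le\frac{64}3S+48S^3$. The last
function equals $12\sinh\frac{3y}2-\frac{44}3S$ and has non-negative Taylor
coefficients, so its transform bounds $\|r\|$. For $p>\frac32$ and
$J=p^2-\frac14$ we can therefore take
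\begin{equation}
\begin{gathered}
\Delta(p)=\frac{10}3\ln p-B-\frac{18}{J-2}+\frac{22}{3J},\\
w=n_fC_F\frac{\omega(p)}{p^2},\qquad
\omega(p)=\frac{p^2}{J-2}\Big(1+\frac2J\Big)^2 .
\end{gathered}
\end{equation}
Here $w$ is the exact product $\gamma_{qg}\gamma_{gq}$. It is admissible
because $\omega$ is a power series in $p^{-2}$ with non-negative coefficients
and constant term $1$. Note that $\omega$ decreases and $\Delta$ increases
with $p$.

For a bound valid at all scales, take $n=3$. Equation~\eqref{eq:psi} gives
$p>p_0\equiv5/(2y)$ and $t<1.28\,(a+2)$. Suppose that $p_0>\frac32$ and
$\Delta_0\equiv\Delta(p_0)>0$. We use
\[
\int_0^s(s-\xi)\,e^{-\Delta_0\xi}\,d\xi\le\frac{s^2}{2+2\Delta_0s/3}.
\]
With $v=\Delta_0s$ this is the statement $v^2-4v+6-(6+2v)e^{-v}\ge0$, whose
left side is convex and has zero value and slope at $v=0$. It follows that
\begin{equation}
\frac{\Lambda X}{n_f}
\le\frac{0.12\,\omega(p_0)\,y^2\,a}{(1+a)(1+a\Delta_0/8)}
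\le Z\equiv\frac{0.12\,\omega(p_0)\,y^2}{\big(1+\sqrt{\Delta_0/8}\big)^2}.
\end{equation}
All terms in the iteration of Eq.~\eqref{eq:M} are non-negative at LO. Using
also $\Lambda\ge1$, we obtain for every input and every scale
\begin{equation}
0\le E\le\frac{e^{n_fZ}-1}{n_f}\,Q_1^+ .
\label{eq:uniform}
\end{equation}
The table below covers both $n_f=4$ and $n_f=5$: it uses $n_f=4$ in $B$ and
$n_f=5$ in Eq.~\eqref{eq:uniform}. Each row also applies at larger $x$, because
$Z$ increases with $y$.
\begin{center}
\begin{tabular}{cccc}
\hline
$x$ & $\omega(p_0)$ & $\Delta_0$ & $E/Q_1^+$\\
\hline
$0.5$ & $<1.62$ & $>2.93$ & $<4.0\%$\\
$0.6$ & $<1.30$ & $>4.53$ & $<1.4\%$\\
$0.7$ & $<1.14$ & $>6.01$ & $<0.51\%$\\
\hline
\end{tabular}
\end{center}

We next compare with the best possible bound, $R(x,s)=\sup_hE/Q_1^+$. Keeping
only the first iteration of Eq.~\eqref{eq:M} gives
\[
M_q-\delta\ge n_fC_F\int_0^s(s-\xi)\,e^{B\xi}\,\phi_{2+A\xi}\,d\xi .
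\]
Let a normalized input $h$ concentrate at $x=1$, so that $Q_1^+\to U$. The
lower bound in Eq.~\eqref{eq:harnack} yields
\begin{equation}
R\ge C_F\int_0^s(s-\xi)\,e^{B\xi}\,
\frac{\Gamma(a')\,y^{2+A\xi}}{\Gamma(a'+2+A\xi)}\,d\xi .
\label{eq:lower}
\end{equation}
For $y\to0$ at fixed $s$ we may take $Y=y$, so that $a'\to a$. The integral is
dominated by $\xi=O(1/\ln(1/y))$, and the right side is asymptotic to
$C_Fsy^2/[a(a+1)A\ln(1/y)]$. The upper bound~\eqref{eq:master} with $n=2$ has
the same asymptotic form, because $\Lambda p^{-2}=y^2/[a(a+1)]$, $\omega\to1$
and $\Delta\sim A\ln(1/y)$. Therefore
\begin{equation}
R(x,s)\sim\frac{3}{20}\,\frac{(1-x)^2}{(1+\frac83s)\,\ln\frac1{1-x}}
\qquad(x\to1),
\end{equation}
and Eq.~\eqref{eq:master} is sharp in this limit, including its constant.

For $s\to\infty$ at fixed $x$ we have $\Lambda\to1$, $p\sim a/y$ and
$\Delta\sim A\ln s$, so Eq.~\eqref{eq:master} gives $R=O(1/(s\ln s))$.
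Inserting $\Gamma(a')/\Gamma(a'+2+A\xi)\ge(a'+2+As)^{-2-A\xi}$ in
Eq.~\eqref{eq:lower} gives a lower bound of the same order. Hence the exponents
$2$ and $1$ in the bound~\eqref{eq:main} on $E$ cannot be raised at LO.

\section{Consequences for LHC observables}
\label{sec:lhc}

The production of a state of mass $m_H$ at collider energy $\sqrt{S_{pp}}$ is
governed by the luminosities
\begin{equation}
\frac{d\mathcal L_{ij}}{d\tau}=\frac1{1+\delta_{ij}}\int_\tau^1\frac{dx}x
\left[f_i(x)f_j(\tau/x)+f_j(x)f_i(\tau/x)\right],\qquad
\tau=\frac{m_H^2}{S_{pp}} .
\end{equation}
For the sets of Eq.~\eqref{eq:bc} the $gg$ luminosity is unchanged at any
order, and the sum of the $Qg$ and $\bar Qg$ luminosities shifts by exactly
$2\,Q_1^+\otimes g$. Through NLO, $Q^-$ also evolves on its own. The $Qg$ and
$Q\bar Q$ luminosities of the non-singlet prescription are then the exact
luminosities of a PDF set that obeys the sum rules.

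Without compensation we need a bound that is also useful at small $x$, where
the error should be compared with the full PDF. Let $f^{\rm ns}$ be the set $f$
plus the standalone intrinsic distributions, and let $f^{\rm ex}$ be the exact
solution with the same input. Assume that the input of $f$ is non-negative.
\emph{At LO, with $\eta$ from Eq.~\eqref{eq:eta},}
\begin{equation}
0\le f_i^{\rm ex}-f_i^{\rm ns}\le\eta f_i,\qquad
1\le\frac{d\mathcal L_{ij}^{\rm ex}/d\tau}{d\mathcal L_{ij}^{\rm ns}/d\tau}
\le(1+\eta)^2
\label{eq:lumibound}
\end{equation}
\emph{for all partons and all $x$, $\tau$ and $\mu\ge\mu_0$, also across
thresholds.}

To see this, expand the evolution operator in the number of quark--gluon
conversions. Every term is non-negative, because $U$, $V$, $P_{qg}$ and
$P_{gq}$ are. A term that starts from a quark and contains a conversion has the
flavor-blind kernel $P_{gq}$ as its first conversion. It therefore depends on
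the quark inputs only through $\Sigma(\mu_0)$. Let $K_i$ be the sum of these
terms ending on parton $i$. Then
\begin{equation}
f_i^{\rm ex}-f_i^{\rm ns}=K_i\otimes h
\le\eta\,K_i\otimes\Sigma(\mu_0)\le\eta f_i .
\end{equation}
The luminosity bound follows from $f_i\le f_i^{\rm ns}$.

As an example, take BHPS charm with $1\%$ probability. Then $h=12x^2G(x)$, with
\begin{align}
G(x)&=6x(1+x)\ln x+(1-x)(1+10x+x^2)\nonumber\\
&=3\int_0^{1-x}\frac{v^2(1-x-v)^2}{(x+v)^2}\,dv\le\frac{(1-x)^4}{16x},
\end{align}
where we used $(x+v)^2\ge4xv$. For $f$ take the Les Houches benchmark input at
the charm threshold~\cite{LH}. It has $xu_v=5.1072\,x^{0.8}(1-x)^3$ and
$xd_v=3.06432\,x^{0.8}(1-x)^4$, so
\begin{equation}
\theta\le\frac{h}{u_v+d_v}\le\frac{0.75\,x(1-x)}{5.1\,x+8.1\,(1-x)}
\le\frac{0.75}{(\sqrt{5.1}+\sqrt{8.1})^2}<0.029 .
\end{equation}
For IB we follow Refs.~\cite{Lyonnet,Kusina} and multiply this input by
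$m_c^2/m_b^2\le0.1$. At LO it evolves up to $m_b$ with the same positive
operator as $u_v+d_v$, so $\eta<0.0029$ at $\mu_0=m_b$. The LO error of every
luminosity is thus below $6\%$ for IC and below $0.6\%$ for IB, at any mass and
collider energy. For the same inputs, the exact construction~\eqref{eq:bc} with
small $x_1$ changes the light quarks at $\mu_0$ by less than $3\%$ and $0.3\%$,
respectively.

\section{Conclusions}
\label{sec:concl}

We have shown that intrinsic charm or bottom can be added to a PDF set using
non-singlet evolution alone, with no evolution error and no violation of the
sum rules. This is possible at any order, and precisely when the singlet and
gluon inputs are kept fixed. If the light inputs are kept fixed instead, the
error obeys Eq.~\eqref{eq:main} for every non-negative shape and at every
scale. At LO the rates for the heavy quark are optimal, and
Eq.~\eqref{eq:lumibound} controls all luminosities.

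Equation~\eqref{eq:main} is proved at LO and NLO for all physical couplings. At
NNLO it requires property (ii), which we have established only for sufficiently
small $\as(\mu_0)$. Beyond three loops it also requires the expected endpoint
form (i). We have evaluated numerical constants only at LO. Finally, all of our
statements concern evolution from given inputs. How far the data would shift
the light inputs in a new fit is a separate question.

\begin{thebibliography}{99}
\bibitem{BHPS} S.~J.~Brodsky, P.~Hoyer, C.~Peterson and N.~Sakai,
Phys. Lett. B {\bf 93} (1980) 451.
\bibitem{CT14} T.-J.~Hou \emph{et al.}, JHEP {\bf 02} (2018) 059,
arXiv:1707.00657.
\bibitem{NNPDF} R.~D.~Ball \emph{et al.} (NNPDF), Nature {\bf 608} (2022) 483,
arXiv:2208.08372.
\bibitem{CT18} M.~Guzzi \emph{et al.}, Phys. Lett. B {\bf 843} (2023) 137975.
\bibitem{Lyonnet} F.~Lyonnet, A.~Kusina, T.~Je\v zo, K.~Kova\v r\'{\i}k,
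F.~Olness, I.~Schienbein and J.-Y.~Yu, JHEP {\bf 07} (2015) 141,
arXiv:1504.05156.
\bibitem{Kusina} A.~Kusina, \emph{Non-perturbative bottom PDF and its possible
impact on new physics searches}, arXiv:1605.04736.
\bibitem{uses} \emph{The impact of the intrinsic charm quark content of the
proton on differential $\gamma+c$ cross section}, arXiv:1510.08421;
\emph{Parton distribution functions and constraints on the intrinsic charm
content of the proton using BHPS approach}, arXiv:1903.02583;
\emph{Parton distribution functions and QCD coupling constant from LHC and
non-LHC data}, arXiv:2212.07243.
\bibitem{EKO} A.~Candido, F.~Hekhorn and G.~Magni,
Eur. Phys. J. C {\bf 82} (2022) 976.
\bibitem{EV} G.~Curci, W.~Furmanski and R.~Petronzio, Nucl. Phys. B {\bf 175}
(1980) 27; R.~K.~Ellis and W.~Vogelsang, arXiv:hep-ph/9602356, Secs.~2.3 and~3.
\bibitem{largex} D.~J.~Gross, Phys. Rev. Lett. {\bf 32} (1974) 1071;
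Yu.~L.~Dokshitzer, Sov. Phys. JETP {\bf 46} (1977) 641.
\bibitem{Block} M.~M.~Block, L.~Durand, P.~Ha and D.~W.~McKay, arXiv:1004.1440.
\bibitem{Steutel} F.~W.~Steutel and K.~van Harn, \emph{Infinite Divisibility of
Probability Distributions on the Real Line}, Marcel Dekker, 2004.
\bibitem{positivity} C.~H.~Llewellyn Smith and S.~Wolfram, Nucl. Phys. B
{\bf 138} (1978) 333; C.~Bourrely, J.~Soffer and O.~V.~Teryaev, Phys. Lett. B
{\bf 420} (1998) 375.
\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl. Phys. B {\bf 688}
(2004) 101; A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, Nucl. Phys. B {\bf 691}
(2004) 129, arXiv:hep-ph/0404111.
\bibitem{Buza} M.~Buza, Y.~Matiounine, J.~Smith and W.~L.~van Neerven,
Eur. Phys. J. C {\bf 1} (1998) 301.
\bibitem{Soar} G.~Soar, S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt,
Nucl. Phys. B {\bf 832} (2010) 152, arXiv:0912.0369.
\bibitem{LH} W.~Giele \emph{et al.}, arXiv:hep-ph/0204316.
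\end{thebibliography}

\end{document}
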